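\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\less}{\unlhd}
\newcommand{\hl}{\hat\lambda}

\title[Monotone couplings of Jordan types]{Monotone couplings of Jordan types: symmetric chains of subgroups and a conjecture of Bufetov and Gorin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

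\begin{abstract}
We prove that the subgroup lattice of a finite abelian $p$-group has the normalized matching property if and only if the group is of the form $(\ZZ/p^k\ZZ)^d$. The same criterion holds for the invariant subspaces of a nilpotent matrix over $\FF_q$. It follows that the subgroup lattice of $(\ZZ/m\ZZ)^d$ satisfies the LYM inequality, is strongly Sperner, and splits into symmetric chains, for all $m$ and $d$. For $m=p^k$, J.~Wang and Y.~Wang had proved this when $p$ is large in terms of $k$ and $d$.

Our tool is the division algorithm for Jordan types, which also gives a second result. Choose a strictly upper triangular matrix over $\FF_q$ uniformly among those of Jordan type $\lambda$. For $q\geq7$ we show that the Jordan types of its corners increase stochastically with $\lambda$ in the dominance order. This proves the stochastic monotonicity conjectured by Bufetov and Gorin over all but four finite fields.
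\end{abstract}

\section{Introduction}

Let $\cO$ be a discrete valuation ring with uniformizer $\varpi$ and residue field $\FF_q$. An $\cO$-module has \emph{type} $\lambda$ if it is isomorphic to $\bigoplus_i\cO/\varpi^{\lambda_i}$. Let $\cL_\lambda$ be its lattice of submodules, graded by length. For $\cO=\ZZ_p$ this is the subgroup lattice of an abelian $p$-group. For $\cO=\FF_q[[x]]$ it is the lattice of invariant subspaces of a nilpotent matrix of Jordan type $\lambda$.

\begin{definition}[Normalized matching]
Let $P$ be a finite graded poset with levels $P_r$. For $\mathcal A\subseteq P_r$, let $\nabla\mathcal A$ be the set of elements that cover some element of $\mathcal A$. We say that $P$ has the \emph{normalized matching property} if
\[
\frac{|\nabla\mathcal A|}{|P_{r+1}|}\geq\frac{|\mathcal A|}{|P_r|}
\]
for all $\mathcal A\subseteq P_r$ and all $r$ below the top rank.
\end{definition}

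This property is equivalent to the LYM inequality and implies the strong Sperner property \cite{Kle,Eng}. It is classical for the subspace lattice $\cL_{(1^d)}$. On the other hand, $\cL_{(2,1)}$ has an antichain of size $2q$ and no level of size larger than $q+1$, so it is not even Sperner.

For the rectangular types $(k^d)$, the Sperner property of the subgroup lattice was a conjecture going back to Stanley \cite{Sta}, and was proved by J.~Wang \cite{Wan}. Later, J.~Wang and Y.~Wang \cite{WW} obtained normalized matching, and hence a symmetric chain decomposition, for all primes $p$ above a bound depending on $k$ and $d$. We know of no later improvement. Their work leaves the following question.
\begin{quote}
Does the subgroup lattice of $(\ZZ/p^k\ZZ)^d$ have the normalized matching property for every prime $p$?
\end{quote}

\subsection{Main results}
Our first result answers this question and decides all other types as well.

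\begin{theorem}\label{thm:NM}
For every $\cO$, the lattice $\cL_\lambda$ has the normalized matching property if and only if $\lambda$ is a rectangle.
\end{theorem}

Our second result concerns random composition series. Let $\mathfrak u_n$ be the space of strictly upper triangular $n\times n$ matrices over $\FF_q$. For $\lambda\vdash n$, choose $X\in\mathfrak u_n$ uniformly among the matrices of Jordan type $\lambda$. Let $\mathrm J_m(\lambda)$ be the Jordan type of the top left $m\times m$ corner of $X$. We write $\less$ for the dominance order.

Bufetov and Gorin \cite{BG} proved that the analogous random shapes in a uniform standard tableau increase stochastically with $\lambda$. They conjectured an inequality \cite[Conjecture 1.6]{BG} whose purpose is to give the same monotonicity for $\mathrm J_m(\lambda)$. Their aim was Kerov's conjecture, which Matveev later proved by another method. The monotonicity is still listed as a conjecture in \cite[\S1.3]{Mat}. Their proof for tableaux uses the product formula for the number of tableaux, and no such formula is available for matrices.

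\begin{theorem}\label{thm:BG}
Let $q\geq7$, and let $\hl\less\lambda$ be partitions of $n$. Then there is a coupling in which $\mathrm J_m(\hl)\less\mathrm J_m(\lambda)$ for all $m\leq n$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:BG} falls short of the full conjecture in two ways. It does not cover $q=2,3,4,5$. Also, the inequality in \cite{BG} compares the removable boxes one at a time, and we prove it only in the summed form of Corollary~\ref{cor:sum}. The bound on $q$ enters only through Proposition~\ref{prop:twin}.
\end{remark}

\subsection{The method}
Bardestani, Mallahi-Karai, Ram and Salmasian \cite{BMRS} count matrices of a given Jordan type in a nilradical by peeling off one block at a time. Their parabolic form of the division algorithm of Borodin and Kirillov \cite{Bor,Kir} gives a recursion on types with explicit coefficients, and the answer does not depend on the order of the blocks.

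We use the original one-box recursion to compare types. Its coefficients can be distributed over the rows so that row $i$ receives the weight $q^{i-1}$, \emph{whatever the type is}. Two different types can therefore be driven by the same random row. This proves Theorem~\ref{thm:NM}. For Theorem~\ref{thm:BG} we combine the recursion with a symmetry in the order of two removals, and apply a maximum principle.

Comparing two measures by coupling Markov chains is an idea of Holley \cite{Hol}. Passing from a lattice to a weighted quotient is standard in Sperner theory \cite{Har,Eng}.

\section{Applications}

We give three applications. The first extends Theorem~\ref{thm:NM} beyond $p$-groups. A chain in a poset of rank $h$ is \emph{symmetric} if it has one element of each rank $r,r+1,\dots,h-r$, for some $r$.

\begin{corollary}\label{cor:SCD}
Let $m,d\geq1$. The subgroup lattice of $(\ZZ/m\ZZ)^d$, graded by composition length, has the normalized matching property and log-concave level sizes $W_r$. Consequently:
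\begin{enumerate}
\item An antichain with $a_r$ members of rank $r$ satisfies $\sum_r a_r/W_r\leq1$.
\item No union of $j$ antichains is larger than the union of the $j$ largest levels.
\item The lattice is a disjoint union of symmetric chains.
\end{enumerate}
The same holds for $\cL_{(k^d)}$ over any $\cO$.
\end{corollary}

For the second, let $p_c(\lambda)$ be the probability that $\mathrm J_{n-1}(\lambda)$ is obtained from $\lambda$ by removing a box of column $c$. Let $e_i$ denote the $i$-th unit vector.

\begin{corollary}\label{cor:sum}
Let $q\geq7$, and let $\lambda$ and $\hl=\lambda-e_i+e_j$ be partitions with $i<j$. Then
\[
\sum_{c'\geq c}p_{c'}(\hl)\geq\sum_{c'\geq c}p_{c'}(\lambda)\quad(c>\lambda_i),
\qquad
\sum_{c'\leq c}p_{c'}(\hl)\leq\sum_{c'\leq c}p_{c'}(\lambda)\quad(c\leq\lambda_j).
\]
\end{corollary}

The conjecture in \cite{BG} asserts these inequalities term by term. Thus, for $q\geq7$, it holds for the highest and for the lowest removable box.

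For the third application, let $\mathrm F_{\lambda\Lambda}(q)$ be the number of matrices of Jordan type $\lambda$ in the nilradical attached to a composition $\Lambda$, as in \cite{BMRS}.

\begin{corollary}\label{cor:F}
For $q\geq7$ and $m\leq n$, the ratio $\mathrm F_{\lambda,(m,1^{n-m})}(q)/\mathrm F_{\lambda,(1^n)}(q)$ is weakly decreasing in $\lambda$ for the dominance order.
\end{corollary}

\section{The division algorithm}

We write $[d]=1+q+\dots+q^{d-1}$. For a finitely supported sequence $\alpha$ of non-negative integers, $\sort(\alpha)$ is its decreasing rearrangement. Put $E=\operatorname{Frac}(\cO)/\cO$. The duality $\operatorname{Hom}(-,E)$ preserves types and exchanges submodules with quotients.

The following is the one-box case of the division algorithm, arranged by rows.

\begin{lemma}[Division algorithm]\label{lem:div}
Let $M$ have type $\lambda$, with $\ell$ parts. The simple submodules $L\subseteq M$ can be divided into $\ell$ classes so that the $i$-th class has $q^{i-1}$ members, and for each of them $M/L$ has type $\sort(\lambda-e_i)$. The maximal submodules can be divided into $\ell$ classes so that the $i$-th class has $q^{i-1}$ members, all of type $\sort(\lambda-e_i)$.
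\end{lemma}

\begin{proof}
Let $S_i$ be the socle of the sum of the first $i$ cyclic summands. It has dimension $i$ over $\FF_q$. Let the $i$-th class consist of the $q^{i-1}$ lines of $S_i$ that are not in $S_{i-1}$.

The socle of $\varpi^hM$ is $S_{\lambda'_{h+1}}$. So a line $L$ of the $i$-th class lies in $\varpi^hM$ exactly when $h<\lambda_i$. Hence the length of $\varpi^h(M/L)$ is one less than that of $\varpi^hM$ for $h<\lambda_i$, and is the same otherwise. These lengths determine the type. The second statement follows by duality.
\end{proof}

In the rectangular case there is a similar rule for going up.

\begin{lemma}\label{lem:up}
Let $A\subseteq M=(\cO/\varpi^k)^d$ have type $\mu=(\mu_1,\dots,\mu_d)$. The submodules covering $A$ can be divided into classes indexed by the $j$ with $\mu_j<k$, so that class $j$ has $q^{d-j}$ members, all of type $\sort(\mu+e_j)$.
\end{lemma}

\begin{proof}
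By the elementary divisor theorem, $M/A$ has type $(k-\mu_d,\dots,k-\mu_1)$. In particular the type of a submodule and the type of its quotient determine each other. Now apply Lemma~\ref{lem:div} to $M/A$, with $i=d+1-j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:NM} and Corollary~\ref{cor:SCD}}

\subsection{Rectangular types}
Let $M=(\cO/\varpi^k)^d$, and let $\cL^r$ be the set of its submodules of length $r$. Types of submodules are partitions $\mu\subseteq(k^d)$, written with $d$ entries. For $1\leq i,j\leq d$ put
\[
\mathrm D_i\mu=\sort(\mu-e_i)\ \text{ if }\mu_i>0,\qquad
\mathrm U_j\mu=\sort(\mu+e_j)\ \text{ if }\mu_j<k.
\]
Let $\Phi_{ij}\mu=\mathrm U_j\mathrm D_i\mu$ when both steps are defined, and let $\Phi_{ij}\mu=\mu$ otherwise.

\begin{lemma}\label{lem:mono}
If $\mu\subset\nu\subseteq(k^d)$ and $|\nu|=|\mu|+1$, then $\Phi_{ij}\mu\subset\Phi_{ij}\nu$.
\end{lemma}

\begin{proof}
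Suppose first that $\mu_i=0$, so that $\Phi_{ij}\mu=\mu$. If $\nu_i=0$, then $\Phi_{ij}\nu=\nu$. Otherwise $\mathrm D_i\nu=\mu$, and $\Phi_{ij}\nu$ is $\nu$ or $\mathrm U_j\mu$. In each case $\Phi_{ij}\nu$ contains $\mu$.

Now suppose that $\mu_i>0$. Sorting preserves coordinatewise inequalities, so $\mu^-=\mathrm D_i\mu$ is contained in $\nu^-=\mathrm D_i\nu$. They differ by one box. If $\nu^-_j<k$, then $\mathrm U_j$ applies to both and preserves the inclusion. If $\mu^-_j=k$, then $\Phi_{ij}$ fixes both $\mu$ and $\nu$. In the remaining case $\nu^-=\mu^-+e_j$, and then $\Phi_{ij}\mu=\nu^-\subset\nu=\Phi_{ij}\nu$.
\end{proof}

\begin{proposition}\label{prop:couple}
For $0\leq r<kd$ there is a random pair $A\subset B$ with $A$ uniform on $\cL^r$ and $B$ uniform on $\cL^{r+1}$.
\end{proposition}

\begin{proof}
Define a Markov chain on $\cL^r$ as follows. From $A$, follow each path $A\supset A'\subset A''$ with $A'\in\cL^{r-1}$ and $A''\in\cL^r$ with probability $[d]^{-2}$. With the remaining probability, stay at $A$. There are at most $[d]^2$ such paths, so this is well defined. The transition matrix is symmetric, so the uniform measure is stationary.

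By Lemmas~\ref{lem:div} and~\ref{lem:up}, the type of $A$ is itself a Markov chain. It moves by applying $\Phi_{ij}$ with probability
\begin{equation}\label{eq:ij}
q^{i-1}q^{d-j}/[d]^2 .
\end{equation}
Thus the law $w_r$ of the type of a uniform element of $\cL^r$ is stationary for the type chain.

The type chain is irreducible. Indeed, to go from $\mu$ towards $\tilde\mu\neq\mu$, remove a maximal box of $\mu\setminus\tilde\mu$ and add a minimal box of $\tilde\mu\setminus\mu$. Hence $w_r$ is its only stationary law.

The probabilities \eqref{eq:ij} depend neither on the type nor on $r$. By Lemma~\ref{lem:mono}, applying the same $\Phi_{ij}$ to both members defines a Markov chain on the finite set of pairs $\mu\subset\nu$ of sizes $r$ and $r+1$. Let $(\mu,\nu)$ be distributed according to a stationary law of this chain. Its two marginals are stationary, so they are $w_r$ and $w_{r+1}$.

Given $(\mu,\nu)$, choose $A\subset B$ uniformly among the pairs of types $\mu$ and $\nu$. By Lemmas~\ref{lem:div} and~\ref{lem:up}, these pairs are the edges of a non-empty biregular bipartite graph. So $A$ is uniform among the submodules of type $\mu$, and $B$ is uniform among those of type $\nu$. This proves the proposition.
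\end{proof}

For $\mathcal A\subseteq\cL^r$, the event $A\in\mathcal A$ implies $B\in\nabla\mathcal A$. Comparing the two probabilities gives the normalized matching property of $\cL_{(k^d)}$.

\subsection{Other types}
Suppose that $\lambda$ is not a rectangle. Let $\ell$ be its number of parts, $s$ its smallest part, and $\ell'$ the number of parts larger than $s$. Thus $1\leq\ell'<\ell$. Let $W_r$ be the number of submodules of length $r$ in a module $M$ of type $\lambda$. Embed $M$ in $E^\ell$ coordinatewise, so that $M$ contains everything killed by $\varpi^s$.

We use two elementary counts in $E^\ell$. The number of submodules of length $r$ is ${\ell+r-1\brack r}_q$; by duality this is the classical count of sublattices of $\cO^\ell$. Each simple submodule is the socle of exactly $q^{(\ell-1)(r-1)}$ cyclic submodules of length $r$.

For $r=s,s+1$, let $\mathcal I_r$ be the set of cyclic submodules of $E^\ell$ of length $r$ whose socle lies in $\varpi^sM$. All of them lie in $M$, and
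\[
|\mathcal I_r|=[\ell']\,q^{(\ell-1)(r-1)}.
\]
A member of $\mathcal I_{s+1}$ has only one maximal submodule, and it belongs to $\mathcal I_s$. Apply normalized matching to the complement of $\mathcal I_s$ in level $s$. It would give $|\mathcal I_{s+1}|/W_{s+1}\leq|\mathcal I_s|/W_s$, that is,
\begin{equation}\label{eq:would}
W_{s+1}\geq q^{\ell-1}W_s .
\end{equation}

We have $W_s={\ell+s-1\brack s}_q$. A cyclic submodule of length $s+1$ whose socle is not in $\varpi^sM$ does not lie in $M$. The number of these is $([\ell]-[\ell'])q^{(\ell-1)s}\geq q^{(\ell-1)(s+1)}$. By the $q$-Pascal identity,
\[
W_{s+1}-q^{\ell-1}W_s\leq{\ell+s-1\brack s+1}_q-q^{(\ell-1)(s+1)}.
\]
The right side is negative, because $q\geq2$ and so
\[
{\ell+s-1\brack s+1}_q=\prod_{h=1}^{s+1}\frac{q^{\ell-2+h}-1}{q^h-1}
<\prod_{h=1}^{s+1}\frac{q^{\ell-2+h}}{q^{h-1}}=q^{(\ell-1)(s+1)} .
\]
Thus \eqref{eq:would} fails. This completes the proof of Theorem~\ref{thm:NM}. \qed

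\subsection{Proof of Corollary~\ref{cor:SCD}}
In $\cL_{(k^d)}$, a submodule of type $\mu$ covers $[\mu_1']$ submodules and is covered by $[d-\mu_k']$. The first number increases with $\mu$ and the second decreases. Let $\delta_r$ and $u_r$ be their averages over level $r$. By Proposition~\ref{prop:couple}, $\delta_r$ weakly increases and $u_r$ weakly decreases with $r$. Counting covering pairs gives $W_{r+1}/W_r=u_r/\delta_{r+1}$, so the level sizes are log-concave.

The subgroup lattice of $(\ZZ/m\ZZ)^d$ is the product of the lattices of its Sylow subgroups. A product of posets with normalized matching and log-concave level sizes again has both properties \cite{Har,HK}. Parts (1) and (2) hold for every poset with normalized matching \cite{Kle}. Finally, a poset with normalized matching and symmetric unimodal level sizes splits into symmetric chains \cite{Gri}. Here the level sizes are symmetric by duality, so (3) follows. \qed

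\section{Inequalities for the number of composition series}

Let $\mathrm N(\lambda)$ be the number of composition series of a module of type $\lambda$. By Lemma~\ref{lem:div},
\begin{equation}\label{eq:rec}
\mathrm N(\lambda)=\sum_{l:\,\lambda_l>0}q^{l-1}\,\mathrm N(\sort(\lambda-e_l)),\qquad \mathrm N(\emptyset)=1 .
\end{equation}
We use only this recursion, so $q$ may be any real number larger than $1$. For a sequence $\alpha$ put
\[
f(\alpha)=\frac{\mathrm N(\sort\alpha)}{|\alpha|!},\qquad
R_l(\alpha)=q^{l-1}\frac{f(\alpha-e_l)}{f(\alpha)},
\]
where $f$ is zero on sequences with a negative entry. Then \eqref{eq:rec} reads
\begin{equation}\label{eq:sum}
\sum_lR_l(\lambda)=|\lambda|\qquad\text{for every partition }\lambda .
\end{equation}
A \emph{block} of a partition is a maximal set of indices carrying equal parts. The zero parts also form a block.

\subsection{Moving one box}
Put $c=\frac{q+1}{q-1}$ and $\chi_g=\frac{g+c+2}{q(g+c)}$ for $g\geq-1$. The sequence $\chi_g$ is decreasing, and direct calculation gives
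\begin{equation}\label{eq:chi}
\chi_{-1}=1,\qquad \chi_0=\frac{3q-1}{q(q+1)},\qquad
1+q(\chi_{g+1}-\chi_g)=\frac{\chi_g}{\chi_{g-1}}\quad(g\geq0).
\end{equation}

\begin{lemma}\label{lem:chi}
If $a\neq b$ and $g=\alpha_a-\alpha_b\geq-1$, then $f(\alpha+e_a-e_b)\leq\chi_gf(\alpha)$.
\end{lemma}

\begin{proof}
This is clear if $\alpha_b=0$. If $g=-1$ it is an equality, since $f$ is symmetric. Otherwise we use induction on $|\alpha|$.

By symmetry we may assume that $\alpha$ is a partition, $a<b$, the index $a$ is first in its block, and $b$ is last in its block. Then $\beta=\alpha+e_a-e_b$ is a partition. By \eqref{eq:sum} it suffices to prove
\[
\sum_lq^{l-1}f(\beta-e_l)\leq\chi_g\sum_lq^{l-1}f(\alpha-e_l).
\]
For $l\neq a,b$ the terms compare by induction.

Put $A=f(\alpha-e_a)$ and $B=f(\alpha-e_b)=f(\beta-e_a)$. Induction gives $B\leq\chi_{g-1}A$ and $f(\beta-e_b)\leq\chi_{g+1}B$. So for the two remaining terms we need
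\[
B\bigl(1+q^{b-a}(\chi_{g+1}-\chi_g)\bigr)\leq\chi_gA .
\]
By \eqref{eq:chi}, the left side is at most $B\chi_g/\chi_{g-1}\leq\chi_gA$.
\end{proof}

\subsection{The interaction of two rows}
For a sequence $y$ and $a\neq b$, define
\[
K_{ab}(y)=\frac{f(y+e_a+e_b)f(y)}{f(y+e_a)f(y+e_b)},\qquad
\theta_{ab}(y)=1-\frac1{K_{ab}(y)} .
\]
When $y,a,b$ are fixed, we abbreviate
\[
R_l=R_l(y),\quad\theta=\theta_{ab}(y),\quad x_l=\theta_{al}(y-e_l),\quad z_l=\theta_{bl}(y-e_l).
\]
If $y_l=0$, then $R_l=0$ and we set $x_l=z_l=0$. The definitions give
\begin{equation}\label{eq:shift}
R_l(y+e_a)=R_l(1-x_l)\quad(l\neq a),\qquad R_l(y+e_b)=R_l(1-z_l)\quad(l\neq b).
\end{equation}
Put $\Delta_l=R_l(y+e_a+e_b)+R_l(y)-R_l(y+e_a)-R_l(y+e_b)$. Then
\begin{equation}\label{eq:Dab}
\Delta_a=R_az_a-\theta R_a(y+e_a),\qquad \Delta_b=R_bx_b-\theta R_b(y+e_b).
\end{equation}
For $l\neq a,b$ we have $\Delta_l=0$ if $y_l=0$, and otherwise
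\begin{equation}\label{eq:Dl}
\Delta_l=R_l\left[x_lz_l+(1-x_l)(1-z_l)\left(\frac{K_{ab}(y-e_l)}{K_{ab}(y)}-1\right)\right].
\end{equation}

Suppose that $y_a\neq y_b$. By symmetry we may arrange that $y$ is a partition and that $a<b$ are first in their blocks. We call this \emph{standard position}. The four sequences in $\Delta_l$ are then partitions, and \eqref{eq:sum} gives $\sum_l\Delta_l=0$.

\begin{lemma}\label{lem:lower}
We always have $K_{ab}(y)\geq1$. If $y_a=y_b$, then
\[
K_{ab}(y)\geq\kappa:=\frac{q+1}{2+(q-1)\chi_0}=\frac{q(q+1)^2}{5q^2-2q+1}.
\]
\end{lemma}

\begin{proof}
Note that $\kappa\geq1$. Take a counterexample to either statement with $|y|$ minimal. Then all $x_l,z_l$ lie in $[0,1)$. For $l\neq a,b$ with $y_l>0$ we have $K_{ab}(y-e_l)>K_{ab}(y)$. Thus $\Delta_l\geq0$ for all $l\neq a,b$, by \eqref{eq:Dl}.

If $y_a\neq y_b$, use standard position. Since $\theta<0$, both $\Delta_a$ and $\Delta_b$ are positive by \eqref{eq:Dab}. This contradicts $\sum_l\Delta_l=0$.

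If $y_a=y_b$, we may assume that $y$ is a partition, $a$ is first in its block, and $b=a+1$. By \eqref{eq:sum},
\[
\sum_l\bigl(R_l(y+e_a+e_b)+R_l(y)-2R_l(y+e_a)\bigr)=0 .
\]
For $l\neq a,b$ the summand equals $\Delta_l$, so it is non-negative. Put
\[
U=\frac{f(y)}{f(y+e_a)},\qquad V=\frac{f(y-e_b)}{f(y)},\qquad W=\frac{f(y+e_a-e_b)}{f(y+e_a)} .
\]
We have $W=V(1-x_b)\leq V$, and $W\leq\chi_0U$ by Lemma~\ref{lem:chi}. The summands for $l=a,b$ add up to $q^{a-1}$ times
\[
(1+q)\left(\frac U{K_{ab}(y)}+V\right)-2(U+qW)
\geq U\left(\frac{1+q}{K_{ab}(y)}-2-(q-1)\chi_0\right).
\]
This is positive because $K_{ab}(y)<\kappa$, which is again a contradiction.
\end{proof}

\begin{remark}
The first statement says that $f$ is log-supermodular. For the number of standard tableaux in place of $\mathrm N(\lambda)$, this property was proved by Bj\"orner \cite{Bj}.
\end{remark}

\begin{lemma}\label{lem:upper}
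If $q\geq2$ and $y_a\neq y_b$, then $K_{ab}(y)\leq\frac{2q+1}{q+1}$.
\end{lemma}

\begin{proof}
The claim is that $\theta\leq\tau:=\frac q{2q+1}$. Take a counterexample with $|y|$ minimal, in standard position. By Lemma~\ref{lem:lower}, all $x_l,z_l$ lie in $[0,1)$. By minimality,
\begin{equation}\label{eq:min}
x_l\leq\tau\ \text{ unless }y_l=y_a+1,\qquad z_l\leq\tau\ \text{ unless }y_l=y_b+1 .
\end{equation}
Minimality and \eqref{eq:Dl} also give $\Delta_l\leq R_lx_lz_l$ for $l\neq a,b$. From \eqref{eq:sum} and \eqref{eq:shift} we obtain
\begin{equation}\label{eq:one}
R_a(y+e_a)=1+R_a+\sum_{l\neq a}R_lx_l,\qquad
R_b(y+e_b)=1+R_b+\sum_{l\neq b}R_lz_l .
\end{equation}
Substitute this into \eqref{eq:Dab} and use $\theta>\tau$. The identity $\sum_l\Delta_l=0$ becomes
\begin{equation}\label{eq:contra}
0<\sum_{l\neq a,b}R_l\bigl(x_lz_l-\tau x_l-\tau z_l\bigr)
+R_b\bigl((1-\tau)x_b-\tau\bigr)+R_a\bigl((1-\tau)z_a-\tau\bigr).
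\end{equation}
By \eqref{eq:min}, for each $l\neq a,b$ one of $x_l,z_l$ is at most $\tau$, and also $x_b\leq\tau$. So only the last term of \eqref{eq:contra} can be positive. It follows that
\[
z_a>\frac\tau{1-\tau}=\frac q{q+1},
\]
and hence $y_a=y_b+1$.

Suppose that $b=a+1$. The entries $a$ and $b$ of $y+e_b$ are equal, so
\[
R_b(y+e_b)=qR_a(y+e_b)=qR_a(1-z_a).
\]
By \eqref{eq:one} this is at least $R_az_a$. Hence $z_a\leq q/(q+1)$, a contradiction.

Suppose that $b>a+1$, and put $l=a+1$. Then $y_l=y_a$, so $R_l=qR_a$, $z_l=z_a>\tau$ and $x_l\leq\tau$. The term of index $l$ in \eqref{eq:contra} is
\[
qR_a\bigl(x_l(z_a-\tau)-\tau z_a\bigr)\leq-q\tau^2R_a .
\]
The last term is at most $(1-2\tau)R_a$. Since $q^3\geq2q+1$, we have $1-2\tau\leq q\tau^2$. This contradicts \eqref{eq:contra}.
\end{proof}

Together, the two bounds show that a row interacts most strongly with a row of the same length.

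\begin{proposition}\label{prop:twin}
Let $q\geq7$. If $a,b,k$ are distinct and $\alpha_a=\alpha_b\geq1$, then
\[
R_a(\alpha-e_b+e_k)\geq R_a(\alpha).
\]
\end{proposition}

\begin{proof}
Put $y=\alpha-e_a-e_b$. The two sides are $R_a(y+e_a)/K_{ak}(y)$ and $R_a(y+e_a)/K_{ab}(y)$. They are equal if $y_k=y_a$. Otherwise, by Lemmas~\ref{lem:lower} and~\ref{lem:upper}, it suffices to check that $\kappa\geq\frac{2q+1}{q+1}$. After clearing denominators this reads
\[
q^3(q-7)+2q^2+q-1\geq0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:BG} and its corollaries}

We extend $\less$ to sequences by sorting. We shall repeatedly use that
\begin{equation}\label{eq:transfer}
\alpha-e_k+e_{k'}\less\alpha\qquad\text{whenever }\alpha_k>\alpha_{k'} .
\end{equation}

\subsection{Partial sums}
For $a\geq0$, put $G_a(\alpha)=\sum_{l>a}R_l(\alpha^\circ)$, where $\alpha^\circ$ is obtained by sorting the entries of $\alpha$ after position $a$. We call $\alpha$ \emph{separated} at $a$ if none of its first $a$ entries is smaller than a later entry. In that case $G_a(\alpha)=G_a(\sort\alpha)$.

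\begin{lemma}\label{lem:flux}
For $\lambda\vdash n$ we have
\[
(n-1)\,G_a(\lambda)=\sum_{k:\,\lambda_k>0}R_k(\lambda)\,G_a(\lambda-e_k).
\]
\end{lemma}

\begin{proof}
For $k\leq a$ we have $G_a(\lambda-e_k)=\sum_{l>a}R_l(\lambda-e_k)$. For $k>a$ the sequence $(\lambda-e_k)^\circ$ is a partition, so \eqref{eq:sum} gives
\[
G_a(\lambda-e_k)=n-1-\sum_{l\leq a}R_l(\lambda-e_k).
\]
The product $R_k(\lambda)R_l(\lambda-e_k)=q^{k+l-2}f(\lambda-e_k-e_l)/f(\lambda)$ is symmetric in $k$ and $l$. Hence the two double sums cancel.
\end{proof}

\begin{proposition}\label{prop:G}
Let $q\geq7$. If $\hl\less\lambda$ are partitions of $n$ whose first $a$ parts have the same sum, then $G_a(\hl)\leq G_a(\lambda)$.
\end{proposition}

\begin{proof}
We use induction on $n$. By \eqref{eq:transfer}, the induction hypothesis has the following consequence.
\begin{itemize}
\item[$(*)$] Let $|\alpha|=n-1$ and $\alpha_k>\alpha_{k'}$, where $k,k'$ are both $\leq a$ or both $>a$. If $\alpha$ and $\alpha-e_k+e_{k'}$ are separated at $a$, then $G_a(\alpha-e_k+e_{k'})\leq G_a(\alpha)$.
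\end{itemize}

Comparable partitions are joined by a chain of single-box moves \cite[Ch.~I, \S1]{Mac}. The sum of the first $a$ parts is constant along such a chain. So we may assume that $\hl=\lambda-e_i+e_j$ with $i<j$. Then $i$ is last in its block of $\lambda$, $j$ is first in its block, and $\lambda_i\geq\lambda_j+2$. Let $\ell$ be the number of parts of $\hl$, and put
\[
\nu=\lambda-e_i=\hl-e_j,\qquad I=\{a\geq0:\ a<i\text{ or }a\geq j\},\qquad D_a=G_a(\lambda)-G_a(\hl).
\]
We must show that $D_a\geq0$ for $a\in I$. We have $D_0=0$, and $D_a=0$ for $a\in I$ with $\lambda_{a+1}=0$. Suppose that the minimum of $D$ on $I$ is negative.

\smallskip
\emph{Step 1. The minimum is attained at an index $a$ with $a=j$ or $\lambda_a>\lambda_{a+1}$.}

Suppose that $a\neq j$ attains the minimum, and that $a$ and $a+1$ lie in a block $\{u,\dots,v\}$ of positive parts of $\lambda$.

If $v=i$, then Proposition~\ref{prop:twin} gives $R_l(\hl)\geq R_l(\lambda)$ for $u\leq l<i$. Since $D_a=\sum_{l\leq a}(R_l(\hl)-R_l(\lambda))$, we obtain $D_a\geq D_{u-1}$.

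If $v\neq i$, then $v<i$ or $u\geq j$. On the indices of the block other than $j$, both $R_l(\lambda)$ and $R_l(\hl)$ are constant multiples of $q^l$. So $D$ is monotone from $u-1$ to $v$, or from $j$ to $v$ if $u=j$.

In each case the minimum is also attained at one of the indicated endpoints. These lie in $I$ and have the required form.

\smallskip
\emph{Step 2. A comparison function.}

Fix $a$ as in Step 1. Then $1\leq a<\ell$ and $\hl_a>\hl_{a+1}$, so every $\hl-e_k$ is separated at $a$. For $1\leq k\leq\ell$ define
\[
\psi(k)=\begin{cases}G_a(\nu)&i\leq k\leq j,\\ G_a(\hl-e_k)&\text{otherwise.}\end{cases}
\]
The indices $i,\dots,j$ all lie on the same side of $a$. By $(*)$, the number $G_a(\hl-e_k)$ weakly increases with $k$ on each side. Hence
\begin{equation}\label{eq:psi1}
\psi(k)\leq\psi(k+1)\quad(k\neq a),\qquad G_a(\hl-e_k)\leq\psi(k).
\end{equation}
We claim that also
\begin{equation}\label{eq:psi2}
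\psi(k)\leq G_a(\lambda-e_k)\qquad\text{whenever }\lambda_k>0 .
\end{equation}
If $\lambda-e_k$ is separated at $a$, this follows from $(*)$. Indeed, $\hl-e_k$ is obtained from $\lambda-e_k$ by moving a box from row $i$ to row $j$. For $i<k\leq j$, the partition $\nu$ is obtained by moving a box from row $i$ to row $k$. For $k=i$ there is equality.

The only remaining case is $k=a=j$ with $\lambda_j=\lambda_{j+1}>0$. Let $v$ be the last index of this block, and note that $\lambda-e_j=\nu-e_j+e_i$. For $j<l\leq v$ we have $\nu_l=\nu_j$, so Proposition~\ref{prop:twin} gives
\[
R_l(\lambda-e_j)\geq R_l(\nu).
\]
For the later rows, the induction hypothesis applied to $\nu\less\lambda-e_v$ gives
\[
\sum_{l>v}R_l(\lambda-e_j)=G_v(\lambda-e_v)\geq G_v(\nu).
\]
Adding these inequalities proves \eqref{eq:psi2}.

\smallskip
\emph{Step 3. The maximum principle.}

By Lemma~\ref{lem:flux}, \eqref{eq:psi1}, \eqref{eq:psi2} and summation by parts,
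\[
(n-1)D_a\geq\sum_{k=1}^\ell\bigl(R_k(\lambda)-R_k(\hl)\bigr)\psi(k)
=\sum_{b=1}^{\ell-1}D_b\bigl(\psi(b+1)-\psi(b)\bigr).
\]
The difference $\psi(b+1)-\psi(b)$ vanishes for $b\notin I$. For $b\in I$ with $b\neq a$ it is non-negative, and $D_b\geq D_a$. Therefore
\[
(n-1)D_a\geq D_a\bigl(\psi(\ell)-\psi(1)\bigr).
\]
By \eqref{eq:sum} we have $\psi(\ell)\leq n-1$. Moreover $\psi(1)>0$, because it is computed from a sequence whose entry $a+1$ is $\hl_{a+1}>0$. It follows that $D_a\geq0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BG}}
Consider the pairs formed by a matrix of Jordan type $\lambda$ and an invariant complete flag. The group $\mathrm{GL}_n(\FF_q)$ is transitive both on such matrices and on complete flags. So the types $\mathrm J_m(\lambda)$ have the same joint law as the types in a uniform composition series of a fixed module of type $\lambda$. By Lemma~\ref{lem:div}, they form a Markov chain in decreasing $m$, and
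\begin{equation}\label{eq:step}
\mathrm J_{n-1}(\lambda)=\sort(\lambda-e_k),\quad\text{where $k$ is chosen with probability }R_k(\lambda)/n .
\end{equation}
By composing couplings, it suffices to treat one step, for $\hl=\lambda-e_i+e_j$ with $i<j$.

Take $\xi$ uniform on $(0,n)$. Define $k$ by requiring that $k>a$ exactly when $\xi\leq G_a(\lambda)$, and define $\hat k$ from $\hl$ in the same way. By Proposition~\ref{prop:G}, $\hat k>a$ implies $k>a$ whenever $a<i$ or $a\geq j$. Thus either $\hat k\leq k$, or both indices lie between $i$ and $j$. In these two cases \eqref{eq:transfer} gives, respectively,
\[
\hl-e_{\hat k}\less\hl-e_k\less\lambda-e_k,\qquad
\hl-e_{\hat k}\less\hl-e_j=\lambda-e_i\less\lambda-e_k .
\]
This completes the proof. \qed

\begin{example}
Take $\lambda=(3,2)$ and $\hl=(3,1,1)$. By \eqref{eq:rec},
\[
\frac{R_1(\lambda)}5=\frac{1+3q+2q^2}{1+4q+5q^2},\qquad
\frac{R_1(\hl)}5=\frac{1+3q+5q^2+3q^3}{1+4q+9q^2+6q^3}.
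\]
Over the product of the denominators, the second fraction minus the first has numerator $q^2(q^2-1)(3q+1)$. This is positive, in agreement with Proposition~\ref{prop:G} for $a=1$.
\end{example}

\subsection{Proofs of Corollaries~\ref{cor:sum} and~\ref{cor:F}}
By \eqref{eq:step}, for every $\mu\vdash n$ we have
\[
n\sum_{c'\leq c}p_{c'}(\mu)=G_{\mu'_{c+1}}(\mu).
\]
If $c>\lambda_i$, then $\lambda'_c=\hl'_c<i$. The first inequality of Corollary~\ref{cor:sum} is Proposition~\ref{prop:G} with $a=\lambda'_c$. If $c\leq\lambda_j$, then $a=\hl'_{c+1}$ satisfies $a\geq j$ and $a\geq\lambda'_{c+1}$. Hence
\[
G_a(\hl)\leq G_a(\lambda)\leq G_{\lambda'_{c+1}}(\lambda),
\]
which is the second inequality.

The ratio in Corollary~\ref{cor:F} is the probability that the $m\times m$ corner vanishes, that is, that $\mathrm J_m(\lambda)=(1^m)$. Since $(1^m)$ is the least partition of $m$, the claim follows from Theorem~\ref{thm:BG}. \qed

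\end{document}
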